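\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An Overcomplete Set of Cardinality $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be an infinite-dimensional real Banach space of density $\kappa$. A subset of $X$ of cardinality $\kappa$ is \emph{overcomplete} if each of its subsets of cardinality $\kappa$ has dense linear span. For $\kappa=\aleph_0$ a theorem of Klee \cite{Klee} says that such a set always exists. If $\mathrm{cf}(\kappa)>2^{\aleph_0}$ there is none, by a theorem of Russo and Somaglia \cite{RS}. We deal with the range $\aleph_1<\kappa\le 2^{\aleph_0}$, in which no example was known.

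Nonseparable examples were first found under CH \cite{RS}. Koszmider \cite{Ko} then gave examples in ZFC, among them $c_0(\omega_1)$ and $\ell_2(\omega_1)$. All of these have density $\aleph_1$. At larger densities the two papers exclude many classes of spaces and leave the general case open. G{\l}odkowski and Koszmider \cite{GK} took up this problem and asked whether ZFC proves that every nonseparable Banach space is the union of $\aleph_1$ hyperplanes \cite[Question 5(1)]{GK}. A positive answer would exclude overcomplete sets whenever $\mathrm{cf}(\kappa)>\aleph_1$. They obtained one under CH and under PFA, and in ZFC for spaces with a fundamental biorthogonal system and for $C(K)$ with $K$ scattered. They also found a necessary topological condition for a counterexample: its dual ball must have a small diagonal.

We answer both questions. It is consistent that a space $C(K)$ of density $\aleph_2$ has an overcomplete set. This space is not the union of $\aleph_1$ hyperplanes, and it has no quotient of density $\aleph_1$. The existence of a space $C(K)$ of density $\aleph_2$ with the last two properties follows outright from $\mathrm{MA}_{\aleph_2}+\square_{\omega_1}$.

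We present the forcing in the form used by Gilchrist and Shelah \cite{GS} to omit an identity on $\aleph_m$, an instance of the historic forcing of Shelah and Stanley \cite{SS}. One admits only those finite conditions that can be built by a few operations. One of the operations amalgamates isomorphic conditions whose new points avoid a countable set determined by the common part. This gives the chain condition, and an induction on the construction shows that a certain finite configuration never occurs.

We control the amalgams by a $\Delta$-function, a device due to Baumgartner and Shelah \cite{BS}, and the calculations with common lower bounds in Section 4 are adapted from their paper. Rabus \cite{Ra} and Juh\'asz and Soukup \cite{JS} used such functions to construct initially $\omega_1$-compact spaces, and Brech and Koszmider \cite{BK} used a stronger version to construct a Banach space of density $\aleph_2$ with no uncountable biorthogonal system. These constructions produce scattered spaces, which by the result quoted above cannot serve here. We therefore prescribe the intersections of only some pairs of generators. This leaves enough freedom to approximate any generator by an average of later ones.

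Section 2 collects definitions and quoted results, and Section 3 defines the forcing. In Section 4 we omit the configuration that would spoil a prescribed intersection. In Section 5 we produce the averages and draw the conclusions.

\section{Preliminaries}

A \emph{hyperplane} is the kernel of a nonzero bounded linear functional. The indicator function of a set $A$ is written $\one_A$, and bounded functions carry the supremum norm. In a forcing notion, $q\le p$ means that $q$ is the stronger condition.

\begin{lemma}\label{chain}
For a Banach space $X$ of density $\aleph_2$, each of the following statements implies the next.
\begin{enumerate}
\item $X$ has an overcomplete set.
\item $X$ is not the union of $\aleph_1$ hyperplanes.
\item No bounded operator on $X$ has range of density $\aleph_1$. In particular, $X$ has no quotient of density $\aleph_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
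If $\aleph_1$ hyperplanes cover a set of size $\aleph_2$, then one of them contains $\aleph_2$ of its elements. So (1) implies (2).

Suppose that the closure $Z$ of the range of a bounded operator $U$ on $X$ has density $\aleph_1$. Write $Z$ as the increasing union of closed separable subspaces $Z_\xi$, $\xi<\omega_1$. The spaces $U^{-1}[Z_\xi]$ are proper closed subspaces which cover $X$, and each is contained in a hyperplane. So (2) implies (3).
\end{proof}

\begin{definition}
A finite family of sets $\langle B_i:i\in J\rangle$ with $|J|\ge2$ is a \emph{sunflower with kernel} $D$ if $B_i\cap B_j=D$ for all distinct $i,j\in J$.
\end{definition}

\begin{lemma}\label{average}
Let $I$ be finite and nonempty. For each $n\in I$ let $\langle B^n_i:i\in J\rangle$ be a sunflower with kernel $D^n$. Then
\[
\Bigl\|\frac1{|J|}\sum_{i\in J}\prod_{n\in I}\one_{B^n_i}-\prod_{n\in I}\one_{D^n}\Bigr\|\le\frac{|I|}{|J|}.
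\]
\end{lemma}

\begin{proof}
Fix a point $z$. For each $n$ there is at most one $i$ with $\one_{B^n_i}(z)\ne\one_{D^n}(z)$. Hence at most $|I|$ of the products in the sum differ at $z$ from $\prod_n\one_{D^n}$.
\end{proof}

\begin{definition}[\cite{BS}]\label{delta}
Let $f$ assign to each $\{\alpha,\beta\}\in[\omega_2]^2$ an at most countable subset of $\min\{\alpha,\beta\}$. Finite sets $a,b\subseteq\omega_2$ are \emph{good for} $f$ if for all $\tau\in a\cap b$, $\alpha\in a\setminus b$ and $\beta\in b\setminus a$:
\begin{enumerate}
\item if $\tau<\alpha$ and $\tau<\beta$, then $\tau\in f\{\alpha,\beta\}$;
\item if $\tau<\beta$, then $f\{\alpha,\tau\}\subseteq f\{\alpha,\beta\}$;
\item if $\tau<\alpha$, then $f\{\beta,\tau\}\subseteq f\{\alpha,\beta\}$.
\end{enumerate}
We call $f$ a \emph{$\Delta$-function} if every uncountable family of finite subsets of $\omega_2$ has two distinct members which are good for $f$.
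\end{definition}

Baumgartner and Shelah obtained a $\Delta$-function by forcing. We use three results from the literature.

\begin{theorem}[Todor\v{c}evi\'c; see {\cite[Section 7.4]{To}}]\label{square}
If $\square_{\omega_1}$ holds, then there is a $\Delta$-function.
\end{theorem}

\begin{theorem}[\cite{DM}]\label{dm}
A graph with uncountably many vertices has either an uncountable independent set or an infinite complete subgraph.
\end{theorem}

\begin{theorem}[\cite{GK}]\label{gk}
Under CH, every nonseparable Banach space is the union of $\aleph_1$ hyperplanes.
\end{theorem}

\section{The Partial Order}

Fix a $\Delta$-function $f$. Let $T=\omega_2\times\omega$. The \emph{level} of $x=(\alpha,n)\in T$ is $\ell(x)=\alpha$. For $x,y\in T$ put
\[
F(x,y)=\begin{cases}f\{\ell(x),\ell(y)\}\times\omega&\text{if }\ell(x)\ne\ell(y),\\ \emptyset&\text{otherwise.}\end{cases}
\]
The forcing will add a partial ordering of $T$. A condition describes finitely much of it and makes promises about the common lower bounds of certain pairs.

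\begin{definition}
$\RR$ is the set of triples $p=\langle u^p,\preceq^p,S^p\rangle$ such that:
\begin{enumerate}
\item $u^p$ is a finite subset of $T$;
\item $\preceq^p$ partially orders $u^p$, and $x\prec^p y$ implies $\ell(x)<\ell(y)$;
\item $S^p$ is a set of pairs $\langle\{x,y\},w\rangle$, called \emph{promises}, where $x,y\in u^p$ are distinct and $w$ is a set of common lower bounds of $x$ and $y$ in $\preceq^p$.
\end{enumerate}
The \emph{support} of $p$ is $\supp(p)=\{\ell(x):x\in u^p\}$. We put $q\le p$ if $u^p\subseteq u^q$, $S^p\subseteq S^q$, and $\preceq^p$ is the restriction of $\preceq^q$ to $u^p$.
\end{definition}

There are three ways of building conditions.

\begin{definition}
A \emph{one-point extension} of $p\in\RR$ is obtained by adding a point $y\in T\setminus u^p$ as a maximal element, and no promises. The set of strict predecessors of $y$ must be either empty or $\{z:z\preceq^p r\}$ for some $r\in u^p$ with $\ell(r)<\ell(y)$. In the second case we say that $y$ is added \emph{over} $r$.
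\end{definition}

\begin{definition}\label{seal}
Let $x,y$ be distinct points of $p\in\RR$, and let $w$ be the set of all their common lower bounds in $p$. Suppose that one of the following holds:
\begin{enumerate}
\item $x$ and $y$ have a common upper bound in $p$;
\item $x$ and $y$ have the same set of strict predecessors in $p$, and this set is empty or has a greatest element which belongs to $F(x,y)$.
\end{enumerate}
Then the result of adding the promise $\langle\{x,y\},w\rangle$ to $p$ is a \emph{sealing} of $p$.
\end{definition}

\begin{definition}\label{twins}
Let $p,q\in\RR$ have supports $a,b$. They are \emph{twins} if:
\begin{enumerate}
\item there is an increasing bijection $\pi:a\to b$, equal to the identity on $a\cap b$, such that $(\alpha,n)\mapsto(\pi(\alpha),n)$ carries the points, ordering and promises of $p$ onto those of $q$;
\item $a$ and $b$ are good for $f$;
\item $f\{\tau,\tau'\}\cap(a\cup b)\subseteq a\cap b$ for all distinct $\tau,\tau'\in a\cap b$.
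\end{enumerate}
Their \emph{root} is $R=u^p\cap u^q$. Their \emph{amalgam} is $\langle u^p\cup u^q,\preceq,S^p\cup S^q\rangle$, where $\preceq$ is the transitive closure of ${\preceq^p}\cup{\preceq^q}$.
\end{definition}

The definition is symmetric in $p$ and $q$. By (1), the root consists of all points of either twin whose level is in $a\cap b$, and the isomorphism fixes it pointwise.

\begin{lemma}\label{through}
The amalgam of twins $p,q$ with root $R$ belongs to $\RR$ and extends both. If $z\preceq x$, where one of $z,x$ is in $u^p$ and the other is in $u^q$, then $z\preceq r\preceq x$ for some $r\in R$.
\end{lemma}

\begin{proof}
Take a shortest chain of $\preceq^p$-steps and $\preceq^q$-steps from $z$ to $x$. The two kinds of step alternate, so all intermediate points are in $R$. A step between two points of $R$ is of both kinds. Hence there are at most two steps, and at most one if $z$ and $x$ belong to the same twin. It follows that $\preceq$ restricts to $\preceq^p$ and to $\preceq^q$.

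For the last assertion, let $r$ be the intermediate point if there are two steps. Otherwise one of $z,x$ is in $R$ and serves as $r$. Strict steps raise the level, so $\preceq$ is a partial ordering of the required kind.
\end{proof}

\begin{definition}
Let $\PP_0$ consist of the empty member of $\RR$. Let $\PP_{n+1}$ consist of the members of $\PP_n$, their one-point extensions, their sealings, and the amalgams of twins from $\PP_n$. Put $\PP=\bigcup_{n<\omega}\PP_n$, with the ordering of $\RR$.
\end{definition}

Call a sequence $\langle p_\xi:\xi<\omega_1\rangle$ in $\PP$ a \emph{system over} $a$ if $a\subseteq\supp(p_\xi)$ for all $\xi$, and the sets $\supp(p_\xi)\setminus a$ are nonempty and pairwise disjoint.

\begin{lemma}\label{ccc}
Every system has two distinct members which are twins. Consequently $\PP$ is c.c.c.
\end{lemma}

\begin{proof}
Let the system be over $a$. The union of the sets $f\{\tau,\tau'\}$ for distinct $\tau,\tau'\in a$ is countable. After discarding countably many terms, it is disjoint from every $\supp(p_\xi)\setminus a$. This gives (3) of Definition \ref{twins} for any two terms.

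Replace each level of $p_\xi$ by its position in $\supp(p_\xi)$. There are countably many possibilities for the resulting structure and for the positions occupied by $a$. So we may assume that these do not depend on $\xi$, which gives (1). As $f$ is a $\Delta$-function, some two of the remaining terms satisfy (2).

Only countably many conditions have a given support. By the $\Delta$-system lemma, every uncountable subset of $\PP$ therefore contains a system, and hence two compatible conditions.
\end{proof}

To form averages we must put many conditions together.

\begin{lemma}\label{many}
Let $\langle p_\xi:\xi<\omega_1\rangle$ be a system over $a$, all of whose members have the same set $R$ of points with level in $a$. For each $k<\omega$ there are $H\subseteq\omega_1$ of size $2^k$ and a common extension $q\in\PP$ of the $p_\xi$, $\xi\in H$, such that $u^q=\bigcup_{\xi\in H}u^{p_\xi}$ and for all distinct $\xi,\zeta\in H$:
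\begin{enumerate}
\item if $z\in u^{p_\xi}$, $x\in u^{p_\zeta}$ and $z\preceq^q x$, then $z\preceq^q r\preceq^q x$ for some $r\in R$;
\item if $\tau\in a$, $\alpha\in\supp(p_\xi)\setminus a$, $\beta\in\supp(p_\zeta)\setminus a$ and $\tau<\min\{\alpha,\beta\}$, then $\tau\in f\{\alpha,\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all such systems at once. For $k=0$ take a single term. Assume the statement for $k$. Applying it repeatedly to the terms not yet used, we get pairwise disjoint sets $H_\eta$ of size $2^k$ and corresponding conditions $q_\eta$, for $\eta<\omega_1$. The $q_\eta$ form a system over $a$. By Lemma \ref{ccc} two of them, $q_\eta$ and $q_{\eta'}$, are twins, and their root is $R$.

Let $q$ be their amalgam and $H=H_\eta\cup H_{\eta'}$. For $\xi,\zeta$ in the same half of $H$, both clauses are inherited. For $\xi,\zeta$ in different halves, (1) follows from Lemma \ref{through} and (2) from Definition \ref{delta}(1).
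\end{proof}

\section{Omitting Leaks}

The ordering of $\RR$ does not oblige a stronger condition to keep the promises of a weaker one. We show that members of $\PP$ keep them because of the way they were built.

\begin{definition}
A \emph{leak} in $p\in\RR$ consists of a promise $\langle\{x,y\},w\rangle\in S^p$ and a common lower bound $z$ of $x,y$ in $p$ such that $z\preceq^p v$ for no $v\in w$.
\end{definition}

The induction needs information about the pairs which lie below a promise.

\begin{definition}
Points $x,y$ are \emph{linked} in $p$ if there are $x^*\succeq^p x$ and $y^*\succeq^p y$ such that either $x^*=y^*$ or $p$ has a promise for $\{x^*,y^*\}$. We call $p$ \emph{tame} if, whenever $x,y$ are linked and incomparable in $p$, all their maximal common lower bounds in $p$ belong to $F(x,y)$.
\end{definition}

If $x,y$ are linked, $x'\preceq^p x$ and $y'\preceq^p y$, then $x',y'$ are linked. Two points of the root of a pair of twins are linked in one twin if and only if they are linked in the other.

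\begin{lemma}\label{old}
Let $p,q$ be tame twins, and let $x,y\in u^p$ be linked in their amalgam. Then:
\begin{enumerate}
\item $x,y$ are linked in $p$;
\item if $z\preceq x,y$ in the amalgam, then $z\preceq v\preceq x,y$ for some $v\in u^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the root.

(1) Let $x^*,y^*$ witness that $x,y$ are linked. They are a single point of one of the twins, or the pair of a promise of one of the twins. If that twin is $p$, there is nothing to prove. If it is $q$, Lemma \ref{through} gives $r,r'\in R$ with $x\preceq r\preceq x^*$ and $y\preceq r'\preceq y^*$. Then $r,r'$ are linked in $q$, hence in $p$. So $x,y$ are linked in $p$.

(2) We may assume that $z\in u^q$. Choose $r,r'\in R$ with $z\preceq r\preceq x$ and $z\preceq r'\preceq y$. By (1) these are linked in $p$, hence in $q$. If they are comparable, let $v$ be the smaller one. Otherwise let $v\succeq z$ be a maximal common lower bound of $r,r'$ in $q$. Since $q$ is tame, $v\in F(r,r')$. By Definition \ref{twins}(3), $v\in R\subseteq u^p$.
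\end{proof}

\begin{lemma}\label{tame}
Every member of $\PP$ is tame.
\end{lemma}

\begin{proof}
The empty condition is tame. We check that the three operations preserve tameness.

Let $y$ be added by a one-point extension. The points linked with $y$ are all $\preceq y$, and so are comparable with it. Old points below $y$ already have a common upper bound, so no pair of old points becomes linked. The common lower bounds of old points do not change.

A sealing changes neither the points nor the ordering. In case (1) of Definition \ref{seal} it creates no linked pairs. In case (2), suppose $x'\preceq x$ and $y'\preceq y$. If $x'\ne x$, then $y$ is a common upper bound of $x',y'$. If $y'\ne y$, then $x$ is one. So only the pair $x,y$ can become linked, and it satisfies the requirement by the hypothesis of case (2).

Now consider the amalgam of tame twins $p,q$ with root $R$. Let $x,y$ be linked and incomparable in it, and let $v$ be a maximal common lower bound of $x,y$.

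Suppose first that $x,y\in u^p$. By Lemma \ref{old} they are linked in $p$ and $v\in u^p$. So $v$ is a maximal common lower bound in $p$, and $v\in F(x,y)$. The same holds if $x,y\in u^q$.

In the remaining case we may assume, by symmetry, that $x\in u^p\setminus R$, $y\in u^q\setminus R$ and $v\in u^p$. By Lemma \ref{through} there is $r\in R$ with $v\preceq r\prec y$. The points $x,r$ are linked. Every common lower bound of $x,r$ is one of $x,y$, so $v$ is a maximal common lower bound of $x,r$. We do not have $x\preceq r$, because $x\not\preceq y$. If $r\prec x$, then $v=r$, and $v\in F(x,y)$ by Definition \ref{delta}(1). Otherwise $x,r$ are incomparable points of $u^p$, and $v\in F(x,r)$ by the preceding paragraph. Since $\ell(r)<\ell(y)$, Definition \ref{delta}(2) gives $F(x,r)\subseteq F(x,y)$.
\end{proof}

\begin{lemma}\label{noleak}
No member of $\PP$ has a leak.
\end{lemma}

\begin{proof}
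Again we follow the construction of $\PP$. The new point of a one-point extension is below no old point. The new promise of a sealing lists all common lower bounds of its pair. So neither operation creates a leak.

Let $p,q\in\PP$ be twins without leaks, and consider a promise $\langle\{x,y\},w\rangle$ of their amalgam, say from $S^p$. Let $z\preceq x,y$. The points $x,y$ are linked, so by Lemmas \ref{tame} and \ref{old} there is $v\in u^p$ with $z\preceq v\preceq x,y$. As $p$ has no leak, $v$ lies below a member of $w$. Hence so does $z$.
\end{proof}

For each $x\in T$ the set $\{p\in\PP:x\in u^p\}$ is dense, by one-point extension. Call a filter $G\subseteq\PP$ \emph{full} if it meets all these sets. The union of the orderings in a full filter $G$ is a partial ordering $\preceq$ of $T$. We put
\[
A_x=\{z\in T:z\preceq x\}.
\]
Say that a set $W\subseteq u^p$ with $|W|\ge2$ is \emph{sealed over} $w$ in $p$ if $\langle\{x,y\},w\rangle\in S^p$ for all distinct $x,y\in W$.

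\begin{theorem}\label{kept}
Let $G$ be a full filter and $p\in G$. If $W$ is sealed over $w$ in $p$, then $\langle A_x:x\in W\rangle$ is a sunflower with kernel $\bigcup_{v\in w}A_v$.
\end{theorem}

\begin{proof}
Let $x,y\in W$ be distinct. Clearly $A_v\subseteq A_x\cap A_y$ for $v\in w$. If $z\in A_x\cap A_y$, choose $q\le p$ in $G$ with $z\preceq^q x,y$. By Lemma \ref{noleak}, $z\in A_v$ for some $v\in w$.
\end{proof}

\section{Inducing Sunflowers}

Let $G$ be a full filter. For finite $s\subseteq T$ put
\[
e_s=\prod_{x\in s}\one_{A_x},\qquad\text{with } e_\emptyset=\one_T .
\]
Let $X_G$ be the closed linear span of these functions in $\ell_\infty(T)$. It is the closed span of the indicators of the Boolean algebra generated by the sets $A_x$. Hence it is isometric to $C(K)$, where $K$ is the Stone space of that algebra. The sets $A_x$ are pairwise distinct, so their indicators are at mutual distance $1$. Thus $X_G$ has density exactly $\aleph_2$.

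\begin{lemma}\label{fresh}
Let $p\in\PP$, let $J\subseteq\omega_2$ be finite with $|J|\ge2$, and let $n<\omega$ be such that $J\times\{n\}$ is disjoint from $u^p$. Suppose that either $w=\emptyset$, or $w=\{z:z\preceq^p r\}$ for some $r\in u^p$ with $\ell(r)\in f\{\alpha,\beta\}$ for all distinct $\alpha,\beta\in J$. Then there is $q\le p$ in $\PP$, with $u^q=u^p\cup(J\times\{n\})$, in which $J\times\{n\}$ is sealed over $w$.
\end{lemma}

\begin{proof}
Add the points of $J\times\{n\}$ one at a time, each with $w$ as its set of strict predecessors. In the second case this is allowed because $f\{\alpha,\beta\}\subseteq\min\{\alpha,\beta\}$. Then seal each pair of them by Definition \ref{seal}(2).
\end{proof}

By Theorem \ref{kept}, the resulting sunflower has kernel $\emptyset$ in the first case and $A_r$ in the second. This already suffices for the covering problem.

\begin{theorem}\label{ma}
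Assume $\mathrm{MA}_{\aleph_2}$ and that there is a $\Delta$-function. Then some space $C(K)$ of density $\aleph_2$ is not the union of $\aleph_1$ hyperplanes.
\end{theorem}

\begin{proof}
Consider $r\in T$ and a finite $J\subseteq\omega_2$ with $|J|\ge2$ such that $\ell(r)\in f\{\alpha,\beta\}$ for all distinct $\alpha,\beta\in J$. By Lemma \ref{fresh}, densely many conditions have some $J\times\{n\}$ sealed over a set with greatest element $r$. There are $\aleph_2$ such pairs $r,J$, and $\PP$ is c.c.c. So there is a full filter $G$ which meets all these dense sets. For $\alpha<\omega_2$ let $Y_\alpha$ be the closed span of the $e_s$ with $s\subseteq\{\alpha\}\times\omega$. It is a separable subspace of $X_G$.

We claim that a nonzero $\varphi\in X_G^*$ vanishes on $Y_\alpha$ for at most $\aleph_1$ ordinals $\alpha$. Fix $s$ with $\varphi(e_s)\ne0$. Since $e_\emptyset$ belongs to every $Y_\alpha$, we may assume $s\ne\emptyset$. Let $a$ be the set of levels of $s$, and suppose that
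\[
Z=\{\alpha>\max a:\varphi\text{ vanishes on }Y_\alpha\}
\]
is uncountable. Join distinct $\alpha,\beta\in Z$ by an edge if $a\subseteq f\{\alpha,\beta\}$. Definition \ref{delta}(1), applied to the sets $a\cup\{\alpha\}$, shows that this graph has no uncountable independent set. By Theorem \ref{dm} it has arbitrarily large finite complete subgraphs $J$.

For such a $J$ and each $r\in s$ there is $n_r$ such that $\langle A_{(\alpha,n_r)}:\alpha\in J\rangle$ is a sunflower with kernel $A_r$. By Lemma \ref{average}, $e_s$ is within $|s|/|J|$ of
\[
\frac1{|J|}\sum_{\alpha\in J}\prod_{r\in s}\one_{A_{(\alpha,n_r)}},
\]
and $\varphi$ vanishes at this vector. Letting $|J|$ grow we get $\varphi(e_s)=0$, a contradiction. The claim follows.

Now let $\varphi_\xi$, $\xi<\omega_1$, be nonzero functionals. By the claim there is $\alpha$ such that none of them vanishes on $Y_\alpha$. We finish with Klee's argument \cite{Klee}. Let $\{v_n:n<\omega\}$ be dense in the unit ball of $Y_\alpha$, and put $v(t)=\sum_n t^nv_n$ for $|t|<1$. Each $\varphi_\xi(v(t))$ is a nonzero power series in $t$, so it has at most countably many zeros. Since $2^{\aleph_0}>\aleph_1$, some $v(t)$ lies in none of the kernels.
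\end{proof}

For an overcomplete set we must replace each subspace $Y_\alpha$ by a single vector, and here we use a generic filter. Divide $\omega$ into consecutive intervals $I_0,I_1,\dots$ with $|I_m|=m+1$. Put $\varepsilon_m=2^{-m^2}$ and
\[
y_\alpha=e_\emptyset+\sum_{m<\omega}\varepsilon_m\,e_{\{\alpha\}\times I_m}\qquad(\alpha<\omega_2).
\]
We shall use the estimates
\begin{equation}\label{est}
\sum_{m<\omega}(m+1)\varepsilon_m<3,\qquad \sum_{m>M}\varepsilon_m\le2^{-2M}\varepsilon_M .
\end{equation}
A condition says nothing about the late terms of $y_\alpha$, so Lemma \ref{fresh} applies to them. The early terms will be cancelled by subtracting one average from another.

\begin{lemma}\label{span}
Let $G$ be $\PP$-generic over $V$. In $V[G]$, let $s\subseteq T$ be finite and nonempty, and let $Z\subseteq\omega_2$ be an uncountable set of ordinals above all levels of $s$. Then $e_s$ is in the closed linear span of $\{y_\alpha:\alpha\in Z\}$.
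\end{lemma}

\begin{proof}
Work in $V$. Let $p$ force that $\dot Z$ is such a set, where we may assume $s\subseteq u^p$. Let $\delta>0$ be rational. It suffices to find an extension of $p$ forcing that $e_s$ is within $\delta$ of the span of $\{y_\alpha:\alpha\in\dot Z\}$.

Choose distinct ordinals $\alpha_\xi$ and conditions $p_\xi\le p$ forcing $\alpha_\xi\in\dot Z$, for $\xi<\omega_1$. After thinning, there is $M\ge|s|$ with $2^{-2M}<\delta/2$ such that, for $N=\min I_M$, every point of $p_\xi$ on level $\alpha_\xi$ belongs to $\{\alpha_\xi\}\times N$. By one-point extensions we may assume that all points of $\{\alpha_\xi\}\times N$ belong to $p_\xi$.

Choose $\gamma<\omega_2$ above all the supports. Extend each $p_\xi$ further by adding $(\gamma,n)$ over $(\alpha_\xi,n)$ for every $n<N$. By thinning again we arrange that:
\begin{enumerate}
\item the $p_\xi$ form a system over a set $a$ which contains no $\alpha_\xi$;
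\item the set $R$ of points of $p_\xi$ with level in $a$ does not depend on $\xi$;
\item for each $n<N$, the set $R_n=\{r\in R:r\preceq^{p_\xi}(\alpha_\xi,n)\}$ does not depend on $\xi$.
\end{enumerate}
Note that $s\subseteq R$. Choose $L\ge2$, a power of $2$, with $6/(L\varepsilon_M)<\delta/2$. Let $H$ and $q$ be given by Lemma \ref{many} with $|H|=2L$, and put $J=\{\alpha_\xi:\xi\in H\}$. The points of $q$ with level in $J$ are exactly those of $J\times N$.

For $n<N$ let $w_n$ be the set of points of $q$ which are $\preceq^q$ some member of $R_n$. If $\xi,\zeta\in H$ are distinct, then $w_n$ is the set of all common lower bounds of $(\alpha_\xi,n)$ and $(\alpha_\zeta,n)$ in $q$. Indeed, its members are common lower bounds by (3). Conversely, a common lower bound belongs to $p_\eta$ for some $\eta\in H$. This $\eta$ differs from at least one of $\xi,\zeta$, so the point is in $w_n$ by Lemma \ref{many}(1). Since $(\gamma,n)$ is an upper bound of $J\times\{n\}$, Definition \ref{seal}(1) allows us to seal $J\times\{n\}$ over $w_n$. We do this for every $n<N$.

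Next split $J$ into sets $J_0,J_1$ of size $L$. List $s$ as $\{r_n:n\in I_M\}$, with repetitions. By Lemma \ref{many}(2), $\ell(r_n)\in f\{\alpha,\beta\}$ for all distinct $\alpha,\beta\in J$. For each $n\in I_M$ apply Lemma \ref{fresh} twice: to $J_0$ with the point $r_n$, and to $J_1$ with $w=\emptyset$. Let $q^*$ be the resulting condition.

Suppose that $q^*$ is in the generic filter. Then $J\subseteq Z$. Put
\[
d_m=\frac1L\sum_{\alpha\in J_0}e_{\{\alpha\}\times I_m}-\frac1L\sum_{\alpha\in J_1}e_{\{\alpha\}\times I_m}.
\]
We apply Theorem \ref{kept} and Lemma \ref{average}. For $n<N$, the families $\langle A_{(\alpha,n)}:\alpha\in J_0\rangle$ and $\langle A_{(\alpha,n)}:\alpha\in J_1\rangle$ are sunflowers with the same kernel. Hence
\[
\|d_m\|\le 2(m+1)/L\qquad(m<M).
\]
For $n\in I_M$ they are sunflowers with kernels $A_{r_n}$ and $\emptyset$. Hence
\[
\|d_M-e_s\|\le2(M+1)/L .
\]
For $m>M$ we have $\|d_m\|\le1$, as both averages take values in $[0,1]$. The vector
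\[
v=\frac1L\sum_{\alpha\in J_0}y_\alpha-\frac1L\sum_{\alpha\in J_1}y_\alpha
\]
equals $\sum_m\varepsilon_md_m$. So \eqref{est} gives
\[
\|\varepsilon_M^{-1}v-e_s\|\le\frac{6}{L\varepsilon_M}+2^{-2M}<\delta .\qedhere
\]
\end{proof}

\begin{theorem}\label{over}
Let $G$ be $\PP$-generic over $V$. In $V[G]$ the space $X_G$ has density $\aleph_2$, and $\{y_\alpha:\alpha<\omega_2\}$ is overcomplete in it.
\end{theorem}

\begin{proof}
Cardinals are preserved, by Lemma \ref{ccc}. Let $Z\subseteq\omega_2$ have size $\aleph_2$, and let $Y$ be the closed span of $\{y_\alpha:\alpha\in Z\}$. Lemma \ref{span}, applied to final segments of $Z$, gives $e_s\in Y$ for every nonempty $s$. It follows that $y_\alpha-e_\emptyset\in Y$ for $\alpha\in Z$, so $e_\emptyset\in Y$ as well. Thus $Y=X_G$. In particular the set $\{y_\alpha:\alpha<\omega_2\}$ has cardinality $\aleph_2$, and each of its subsets of that cardinality has dense span.
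\end{proof}

We can now put the results together.

\begin{theorem}\label{main}
If ZFC is consistent, then each of the following statements is independent of ZFC.
\begin{enumerate}
\item Some Banach space of density $\aleph_2$ has an overcomplete set.
\item Some nonseparable Banach space is not the union of $\aleph_1$ hyperplanes.
\end{enumerate}
Consistently, both are witnessed by one space $C(K)$, which has no quotient of density $\aleph_1$. Moreover, (2) follows from $\mathrm{MA}_{\aleph_2}+\square_{\omega_1}$.
\end{theorem}

\begin{proof}
Under CH both statements fail, by Theorem \ref{gk} and Lemma \ref{chain}. In the constructible universe $\square_{\omega_1}$ holds, so there is a $\Delta$-function by Theorem \ref{square}. Force with $\PP$ and apply Theorem \ref{over} and Lemma \ref{chain}. The last assertion follows from Theorems \ref{square} and \ref{ma}.
\end{proof}

The continuum can be arbitrarily large in these models, since Cohen reals may be added before $\PP$ without destroying $\square_{\omega_1}$. The density cannot be raised in the same way, because the proof of Lemma \ref{tame} depends on the $\Delta$-function, which lives on $\omega_2$. We do not know whether a Banach space of density $\aleph_3$ can have an overcomplete set, or whether ZFC proves that every nonseparable Banach space is the union of at most $\aleph_2$ hyperplanes.

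\begin{thebibliography}{99}

\bibitem{BS} J. E. Baumgartner and S. Shelah, \emph{Remarks on superatomic Boolean algebras}, Ann. Pure Appl. Logic 33 (1987), 109--129.

\bibitem{BK} C. Brech and P. Koszmider, \emph{Thin-very tall compact scattered spaces which are hereditarily separable}, Trans. Amer. Math. Soc. 363 (2011), 501--519; arXiv:1005.3528.

\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

\bibitem{GS} M. Gilchrist and S. Shelah, \emph{Identities on cardinals less than $\aleph_\omega$}, J. Symbolic Logic 61 (1996), 780--787.

\bibitem{GK} D. G{\l}odkowski and P. Koszmider, \emph{On coverings of Banach spaces and their subsets by hyperplanes}, Proc. Amer. Math. Soc. 150 (2022), 817--831; arXiv:2103.05097.

\bibitem{JS} I. Juh\'asz and L. Soukup, \emph{How to force a countably tight, initially $\omega_1$-compact and noncompact space?}, Topology Appl. 69 (1996), 227--250; arXiv:math/9505203.

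\bibitem{Klee} V. Klee, \emph{On the Borelian and projective types of linear subspaces}, Math. Scand. 6 (1958), 189--199.

\bibitem{Ko} P. Koszmider, \emph{On the existence of overcomplete sets in some classical nonseparable Banach spaces}, J. Funct. Anal. 281 (2021), 109172; arXiv:2006.00806.

\bibitem{Ra} M. Rabus, \emph{An $\omega_2$-minimal Boolean algebra}, Trans. Amer. Math. Soc. 348 (1996), 3235--3244.

\bibitem{RS} T. Russo and J. Somaglia, \emph{Overcomplete sets in non-separable Banach spaces}, Proc. Amer. Math. Soc. 149 (2021), 701--714.

\bibitem{SS} S. Shelah and L. Stanley, \emph{A theorem and some consistency results in partition calculus}, Ann. Pure Appl. Logic 36 (1987), 119--152.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
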